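\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Ff}{\mathbb{F}}
\newcommand{\Kk}{\mathbb{K}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\gm}{\mathbb{G}_m}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Ee}{\mathcal{E}}
\newcommand{\lf}{\lfloor}
\newcommand{\rf}{\rfloor}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{setting}[thm]{Setting}
\newtheorem{rmk}[thm]{Remark}

\title[A short proof of semi log canonical abundance]{A short proof of abundance for semi log canonical threefolds in positive characteristic}
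\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $k$ be an algebraically closed field of characteristic $p>5$. We show that the log canonical divisor of a projective semi log canonical threefold over $k$ is semi-ample if its pullback to the normalization is. This gives a short proof of Qin's abundance theorem for semi log canonical threefolds when $p>42$. The key step is a finiteness theorem for $B$-pluricanonical representations of finitely generated groups, proved by integration over a local field of characteristic $p$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A central prediction of the minimal model program is that nef log canonical divisors are semi-ample. For threefolds that need not be normal, it reads as follows.

\medskip
\noindent\textbf{Abundance conjecture.} For a three-dimensional projective semi log canonical pair $(X,B)$ over a perfect field of positive characteristic, nefness of $K_X+B$ implies its semi-ampleness.

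\medskip
In characteristic $p>42$, Bernasconi, Witaszek and Xu \cite{BWX26} proved this for normal $X$, and Qin \cite[Theorem 1.1]{Qin26} deduced the following theorem from their result. Our purpose is to give a simpler deduction.

\begin{thm}[Qin]\label{thm:main}
Suppose that $k$ is algebraically closed of characteristic $p>42$, and that $(X,B)$ is a three-dimensional projective semi log canonical pair over $k$ with $K_X+B$ nef. Then $K_X+B$ is semi-ample.
\end{thm}

Like Qin, we take the normal case from \cite{BWX26}. That is our only use of the bound $p>42$: the passage from normal to non-normal threefolds works for all $p>5$.

\begin{thm}[Theorem \ref{thm:descent}]\label{thm:intro-descent}
Suppose that $k$ is algebraically closed of characteristic $p>5$, and that $(X,B)$ is a three-dimensional projective semi log canonical pair over $k$ with normalization $\nu\colon\bar X\to X$. If $\nu^*(K_X+B)$ is semi-ample, then so is $K_X+B$.
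\end{thm}

In characteristic zero, Fujino \cite{Fuj00} proved such a statement for threefolds by an inductive construction of admissible sections. Fujino and Gongyo \cite{FG14} extended it to all dimensions. Hacon and Xu \cite{HX16} gave a different proof, in which Koll\'ar's theory of sources \cite[Chapter 4]{Kol13} is used to glue the ample model of the normalization. For surfaces in positive characteristic, the first method was carried out by Tanaka \cite{Tan16} and the second by Posva \cite{Pos23}. Qin follows the first.

Both methods need to know that $B$-birational maps act on log pluricanonical forms through a finite group. Over the complex numbers, this goes back to Nakamura, Ueno and Deligne \cite[Theorem 14.10]{Uen75}. Qin proves it for log canonical surfaces with nef log canonical divisor when $p>42$ \cite[Theorem 1.4]{Qin26}, treating each Kodaira dimension separately. That proof uses a canonical bundle formula, the classification of elliptic fibrations with many automorphisms, bounds for the index of log Calabi--Yau surfaces, and results on automorphisms of K3, abelian and stable surfaces.

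We avoid all of this by two observations. First, a given threefold is glued by finitely many maps, so only \emph{finitely generated} groups matter. Second, for such groups the classical volume argument suffices in characteristic $p$, once $\mathbb C$ is replaced by a finite extension of $\Ff_p((t))$.

\begin{thm}[Theorem \ref{thm:finite}]\label{thm:intro-finite}
Let $(S,\Delta)$ be an irreducible projective divisorial log terminal pair of dimension at most $3$ over an algebraically closed field of any characteristic $p>0$, with $r(K_S+\Delta)$ Cartier. Suppose that a non-zero section of some positive multiple of $r(K_S+\Delta)$ vanishes on $\lf\Delta\rf$. Then every finitely generated subgroup of $\Bir(S,\Delta)$ has finite image in $\GL\bigl(H^0(S,r(K_S+\Delta))\bigr)$.
\end{thm}

Qin's finiteness theorem for the whole group $\Bir(S,\Delta)$ is neither used nor reproved here.

\medskip
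\noindent\textbf{Outline of the proof of Theorem \ref{thm:intro-descent}.}
Let $(Y,\Delta)$ be a divisorial log terminal model of $\bar X$, and let $C(Y)$ be the spectrum of the section ring of a multiple of $K_Y+\Delta$. The gluing along the conductor generates an equivalence relation on the cone $C(Y)$, and invariant homogeneous functions give sections on $X$. In characteristic $p$ there are enough such functions once the equivalence classes have bounded size (Lemma \ref{lem:invariants}).

To bound the classes, we lift each point of $C(Y)$ to the cone of a smallest possible stratum of $(Y,\Delta)$. Section \ref{sec:boundary} provides finitely many $B$-birational maps between strata whose composites connect all such lifts of equivalent points. The reduced boundary of a smallest stratum does not dominate its ample model, so Theorem \ref{thm:intro-finite} applies and bounds the number of lifts (Proposition \ref{prop:bounded}).

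\medskip
\noindent\textbf{Origin of the ideas.}
Detecting an eigenvalue of infinite order in a well-chosen local field is an idea of Tits \cite[Lemma 4.1]{Tit72}. Lo Bianco \cite{LB17} combined it with $p$-adic integration to study birational maps of complex manifolds, and Section \ref{sec:finite} is an equal characteristic version of that argument for pairs. The relation between log terminal singularities and finite $p$-adic volume appears in \cite{Wan98}. The plan of the gluing is that of \cite{HX16,Pos23}, and our interior lifts are a pointwise form of Koll\'ar's sources.

Three auxiliary results are variants of known ones. Proposition \ref{prop:link} is a form of the theorem on $\Pp^1$-links; see \cite[Proposition 2.1]{Fuj00}, \cite[Proposition 4.37]{Kol13}, \cite{FW24} and \cite[Section 4]{Qin26}. Lemma \ref{lem:restrict} is the surface case of the argument for \cite[Lemma 4.9]{Fuj00}. Lemma \ref{lem:invariants} is a graded affine form of \cite[Theorem 6]{Kol12}. We prove all three in the form we need, and use no result of \cite{Qin26}.

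\section{Preliminaries}

This section fixes the notation and states the results we quote from birational geometry. The ground field $k$ is algebraically closed of characteristic $p>0$.

\begin{itemize}
\item A \emph{pair} $(S,\Delta)$ is a normal, possibly disconnected, variety with an effective $\Qq$-divisor such that $K_S+\Delta$ is $\Qq$-Cartier. The terms log canonical, divisorial log terminal (dlt) and Kawamata log terminal (klt) are as in \cite{Kol13}.
\item Log resolutions exist in dimension at most $3$ \cite{CP}. For a log resolution $\alpha\colon W\to S$ we write $K_W+\Delta_W=\alpha^*(K_S+\Delta)$, and $\Delta_W^{=1}$ is the union of the components with coefficient one. If $(S,\Delta)$ is log canonical, then $\alpha(\Delta_W^{=1})$ is its non-klt locus.
\item Points and fibers are closed unless called generic. The empty set counts as connected.
\end{itemize}

\subsection{Pairs and their strata}

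\begin{definition}
Let $X$ be a reduced equidimensional $S_2$ scheme of finite type over $k$ with at worst normal crossings in codimension one. Let $B\geq0$ be a $\Qq$-divisor with no component in the singular locus, such that $K_X+B$ is $\Qq$-Cartier. On the normalization $\nu\colon\bar X\to X$ we have $\nu^*(K_X+B)=K_{\bar X}+\bar B$, where $\bar B$ is the sum of the conductor and the strict transform of $B$. We call $(X,B)$ \emph{semi log canonical} if $(\bar X,\bar B)$ is log canonical.
\end{definition}

\begin{thm}[{\cite[Theorem 1.1]{BWX26}}]\label{thm:lc}
If $p>42$ and $(S,\Delta)$ is a projective log canonical threefold pair with $K_S+\Delta$ nef, then $K_S+\Delta$ is semi-ample.
\end{thm}

\begin{thm}\label{thm:mmp}
Let $p>5$, and let $(S,\Delta)$ be an irreducible projective log canonical pair of dimension at most $3$.
\begin{enumerate}
\item There is a projective birational morphism $Y\to S$ such that $K_S+\Delta$ pulls back to $K_Y+\Delta_Y$ for a $\Qq$-factorial dlt pair $(Y,\Delta_Y)$, called a \emph{dlt model}.
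\item If $S$ is $\Qq$-factorial and $S\to Z$ is a morphism to a projective variety, then some $(K_S+\Delta)$-MMP over $Z$ ends with a minimal model or a Mori fiber space over $Z$.
\item For a log resolution $W\to S$, the map $\Delta_W^{=1}\to S$ has connected fibers.
\end{enumerate}
\end{thm}

For threefolds these are \cite[Theorem 1.6]{Bir16}, \cite[Theorem 1.1]{HNT20} and a special case of \cite[Theorem 2.15]{NT20}. In lower dimension, see \cite{Tan18} for (1) and (2), while (3) follows by taking products with $\Pp^1$.

The \emph{strata} of a dlt pair $(Y,\Delta)$ are the components of $Y$ and the log canonical centers. The latter are the irreducible components of intersections of components of $\lf\Delta\rf$, and the pair has simple normal crossings at their generic points.

\begin{prop}[{\cite[Proposition 2.2]{DH16} and its proof; cf.\ \cite[4.18, 4.19]{Kol13}}]\label{prop:adj}
Let $p>5$, let $(Y,\Delta)$ be a $\Qq$-factorial dlt threefold pair, and let $r$ be even with $r(K_Y+\Delta)$ Cartier. Every stratum $S$ is normal and underlies a $\Qq$-factorial dlt pair $(S,\Delta_S)$, whose strata are the strata of $Y$ contained in $S$. The Poincar\'e residue at the generic point of $S$ extends to an isomorphism
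\[
\Oo_Y(r(K_Y+\Delta))|_S\simeq\Oo_S(r(K_S+\Delta_S)).
\]
\end{prop}

Since $r$ is even, the residue has no sign ambiguity and is compatible with inclusions of strata. We denote the residue of a section $s$ by $s|_S$.

\subsection{Pluricanonical representations}

Let $(S,\Delta)$ be a projective pair with $r(K_S+\Delta)$ Cartier. We regard $\Oo_S(r(K_S+\Delta))$ as the sheaf of rational $r$-canonical forms $s$ with $\operatorname{div}(s)+r\Delta\geq0$. Its pullback to a log resolution $W$ is the sheaf of forms $\Oo_W(r(K_W+\Delta_W))$. If $S$ is a point, a form is an element of $k$.

\begin{definition}
A birational map $\phi\colon(S,\Delta)\dashrightarrow(S',\Delta')$ of projective pairs is \emph{$B$-birational} if $\Delta_W=\Delta'_W$ on a common log resolution $W$. The $B$-birational self-maps form a group $\Bir(S,\Delta)$. Its action on $H^0(S,r(K_S+\Delta))$ by pullback of forms is the \emph{$B$-pluricanonical representation}.
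\end{definition}

\begin{rmk}\label{rmk:generators}
Suppose that $r(K_S+\Delta)$ and $r(K_{S'}+\Delta')$ are Cartier, and that a birational map $\phi$ pulls back a set of generating sections of $\Oo_{S'}(r(K_{S'}+\Delta'))$ to a set of generating sections of $\Oo_S(r(K_S+\Delta))$. Then the two sheaves pull back to the same sheaf of forms on $W$, so $\phi$ is $B$-birational.
\end{rmk}

The next lemma identifies the sections that descend from the normalization.

\begin{lem}[{cf.\ \cite[Propositions 5.8, 5.12]{Kol13}}]\label{lem:conductor}
Let $p>5$, let $(X,B)$ be a projective semi log canonical threefold pair, and let $(Y,\Delta)$ be a dlt model of $(\bar X,\bar B)$. Let $D$ be the disjoint union of the strict transforms of the components of the conductor, and let $r$ be even with $r(K_X+B)$ Cartier. Exchanging the two branches of $X$ along its double locus defines a $B$-birational involution $\tau$ of $(D,\Delta_D)$. A section $s\in H^0(Y,r(K_Y+\Delta))$ comes from $H^0(X,r(K_X+B))$ if and only if $\tau^*(s|_D)=s|_D$.
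\end{lem}

\begin{proof}
Sections on $Y$ are the same as sections on $\bar X$. Since $X$ is $S_2$, descent to $X$ can be tested at general points of the double locus. There $B=0$, and $X$ is \'etale locally $\{uv=0\}\subset\mathbb A^4$. A generator of $\omega_X$ is given by $\frac{du}{u}\wedge dw_1\wedge dw_2$ on one branch and $-\frac{dv}{v}\wedge dw_1\wedge dw_2$ on the other. As $r$ is even, $s$ descends exactly when its residues on the two branches agree. In particular, a local generator of $\Oo_X(r(K_X+B))$ has $\tau$-invariant residue. The argument of Remark \ref{rmk:generators}, applied locally over $X$, shows that $\tau$ is $B$-birational.
\end{proof}

\subsection{Cones over strata}

\begin{setting}\label{setting}
We assume $p>5$. The pair $(Y,\Delta)$ is a projective $\Qq$-factorial dlt threefold, possibly disconnected, and $m>0$ is an even integer such that $m(K_Y+\Delta)$ is Cartier and $L:=\Oo_Y(m(K_Y+\Delta))$ is globally generated.
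\end{setting}

For a stratum $S$, put
\[
R(S):=\bigoplus_{n\geq0}H^0(S,nm(K_S+\Delta_S)),\qquad C(S):=\Spec R(S),\qquad Z_S:=\Proj R(S).
\]
We use the same notation for disjoint unions of strata. Since $L$ is globally generated, $R(S)$ is finitely generated. Moreover, there are a morphism $f_S\colon S\to Z_S$ with $(f_S)_*\Oo_S=\Oo_{Z_S}$ and an ample line bundle $A_S$ with $L|_S=f_S^*A_S$.

The complement of the vertex $0\in C(S)$ is the $\gm$-bundle over $Z_S$ of non-zero vectors in $A_S^{-1}$. For $x\neq0$ in $C(S)$, let $F_x\subset S$ be the fiber of $f_S$ over the image of $x$. A homogeneous element of $R(S)$ is non-zero at $x$ if and only if, as a section, it vanishes nowhere on $F_x$.

A $B$-birational map $\phi\colon S\dashrightarrow S'$ of strata induces an isomorphism $C(S)\to C(S')$, again written $\phi$. An inclusion of strata $T\subseteq S$ induces a finite morphism $C(T)\to C(S)$. Both are $\gm$-equivariant and send non-zero points to non-zero points.

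\begin{definition}
Let $0\neq x\in C(S)$. A \emph{lift} of $x$ to a stratum $T\subseteq S$ is a point of $C(T)$ mapping to $x$. We call $x$ \emph{interior} if $F_x\cap\lf\Delta_S\rf=\emptyset$.
\end{definition}

The Stein factorization of $T\to Z_S$ is $T\to Z_T\to Z_S$, and $A_T$ is the pullback of $A_S$. Hence the lifts of $x$ to $T$ correspond bijectively to the connected components of $T\cap F_x$. An interior point has no lift other than itself. If $T$ has least dimension among the strata of $S$ that meet $F_x$, then every lift of $x$ to $T$ is interior. In particular, interior lifts exist.

\section{Finiteness of $B$-pluricanonical representations of finitely generated groups}\label{sec:finite}

The goal of this section is Theorem \ref{thm:finite}. Here $p>0$ is arbitrary. We use two classical facts.

The first is \emph{Schur's theorem}: over any field, a finitely generated group of invertible matrices in which every element has finite order is finite \cite[(9.9)]{Lam01}.

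The second is integration over a non-archimedean local field $\Kk$ with its normalized absolute value; see \cite[\S2.2]{Wei82} and \cite[\S7.4]{Igu00}. If $U$ is a smooth $\Kk$-variety of dimension $d$, then $U(\Kk)$ is a $\Kk$-analytic manifold, which is compact if $U$ is projective. An $r$-canonical form $s$ on $U$ defines a measure $|s|^{1/r}$ on $U(\Kk)$. In local coordinates,
\[
s=h\,(dx_1\wedge\dots\wedge dx_d)^{\otimes r}\qquad\text{gives}\qquad |s|^{1/r}=|h|^{1/r}dx_1\cdots dx_d,
\]
where $dx_i$ is the Haar measure. By the change of variables formula, this does not depend on the coordinates, so it is compatible with isomorphisms. The $\Kk$-points of a subvariety of smaller dimension form a null set, since in \'etale coordinates they lie in the zero set of a non-zero polynomial.

\begin{lem}\label{lem:eigenvalue}
Let $W$ be an irreducible smooth projective variety over $k$, let $E$ be a reduced simple normal crossing divisor on $W$, and let $0\neq s\in H^0(W,rK_W+(r-1)E)$ with $r\geq1$. If $g$ is a birational self-map of $W$ and $g^*s=\lambda s$ with $\lambda\in k^\times$, then $\lambda$ is a root of unity.
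\end{lem}

\begin{proof}
Suppose not. Then $\lambda$ is transcendental over $\Ff_p$. Choose dense open sets $U,U'\subset W\setminus E$ such that $g$ restricts to an isomorphism $U\to U'$, and a point $w\in U$ with $s(w)\neq0$. All these data, including $\lambda$ and the components of $E$, are defined over a finitely generated subfield $k_0\subset k$.

Extend $\lambda$ to a transcendence basis of $k_0$ over $\Ff_p$. Since $\Ff_p((t))$ is uncountable, we can send this basis to algebraically independent elements of $\Ff_p((t))$, with $\lambda\mapsto t$. This extends to an embedding of $k_0$ into a finite extension $\Kk$ of $\Ff_p((t))$, and $|\lambda|<1$. Base change the data from $k_0$ to $\Kk$, and set
\[
v:=\int_{U(\Kk)}|s|^{1/r}=\int_{U'(\Kk)}|s|^{1/r}.
\]
The two integrals agree because the domains differ by null sets.

We have $v>0$ because $s(w)\neq0$. Near any point of $W(\Kk)$ there are coordinates with $E\subset\{x_1\cdots x_d=0\}$. In these coordinates, the density of $|s|^{1/r}$ is bounded by a constant times $\prod_i|x_i|^{-1+1/r}$, which is locally integrable. As $W(\Kk)$ is compact, $v<\infty$. But
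\[
v=\int_{U'(\Kk)}|s|^{1/r}=\int_{U(\Kk)}|g^*s|^{1/r}=|\lambda|^{1/r}\,v,
\]
a contradiction.
\end{proof}

\begin{thm}\label{thm:finite}
Let $(S,\Delta)$ be an irreducible projective dlt pair of dimension at most $3$, with $r(K_S+\Delta)$ Cartier. Suppose that for some $a\geq1$ a non-zero section $s_0$ of $ar(K_S+\Delta)$ vanishes on $\lf\Delta\rf$. Then every finitely generated subgroup $G\subset\Bir(S,\Delta)$ acts on $H^0(S,r(K_S+\Delta))$ through a finite group.
\end{thm}

\begin{proof}
For $n\geq1$, let $I_n\subset H^0(S,nr(K_S+\Delta))$ be the space of sections vanishing on $\lf\Delta\rf$. On any log resolution $W$, these are exactly the sections whose pullback vanishes on $\Delta_W^{=1}$. Taking common log resolutions, we see that $G$ preserves $I_n$. We also see that a form in $I_n$ has poles on $W$ only along the support of $\Delta_W$, and that these poles have order less than $nr$.

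By Lemma \ref{lem:eigenvalue}, the eigenvalues of any $g\in G$ on $I_n$ are roots of unity. So some power of $g$ acts unipotently, and a unipotent matrix has finite order in characteristic $p$. By Schur's theorem, $G$ acts on $I_n$ through a finite group.

Hence a subgroup of finite index in $G$ acts trivially on $I_a$ and $I_{a+1}$. For any $s\in H^0(S,r(K_S+\Delta))$, this subgroup fixes $s_0\in I_a$ and $s_0s\in I_{a+1}$, so it fixes $s$.
\end{proof}

\section{Reduced boundaries of divisorial log terminal pairs}\label{sec:boundary}

In this section we work in Setting \ref{setting} and construct the maps that compare the lifts of a point. The main result is the following proposition, which deals with fibers that meet the reduced boundary in a disconnected set.

\begin{prop}\label{prop:link}
Let $S$ be a stratum and put $N:=\lf\Delta_S\rf$. At least one of the following holds.
\begin{enumerate}
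\item The fibers of $N\to Z_S$ are connected.
\item There are a collection of components of $N$, with disjoint union $H$, and a $B$-birational self-map $\iota$ of $(H,\Delta_H)$ with $\iota^2=\mathrm{id}$, such that:
\begin{enumerate}
\item the image of $H$ meets every connected component of every fiber of $N\to Z_S$;
\item the fibers of $C(H)\to C(S)$ are the orbits of $\iota$.
\end{enumerate}
\end{enumerate}
\end{prop}

\begin{proof}
We may assume $N\neq0$. Write $Z=Z_S$ and $A=A_S$, and use a subscript $z$ for fibers over $z\in Z$. Run an MMP over $Z$ for the klt pair $(S,\Delta_S-N)$. Let $S'$ be the result, and let $\Delta'$ and $N'$ be the pushforwards of $\Delta_S$ and $N$. Both $m(K_S+\Delta_S)$ and its pushforward $m(K_{S'}+\Delta')$ are pullbacks of $A$. Hence $(S,\Delta_S)\dashrightarrow(S',\Delta')$ is $B$-birational, and $K_{S'}+\Delta'-N'$ is numerically equivalent to $-N'$ over $Z$.

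Let $W$ be a common log resolution and put $N_W:=\Delta_W^{=1}$. Since $(S',\Delta'-N')$ is klt, the non-klt locus of $(S',\Delta')$ is $N'$. So $N_W$ surjects onto both $N$ and $N'$. By Theorem \ref{thm:mmp}(3), the connected components of $(N_W)_z$ are the preimages of those of $N'_z$. It is therefore enough to check (1) or (2a) on $S'$, with $H$ replaced by its strict transform.

We use the following observation twice. If an effective $\Qq$-Cartier divisor has non-positive degree on all curves in a connected projective set, then it either contains that set or is disjoint from it.

If $S'$ is a minimal model, then $-N'$ is nef over $Z$. So $N'_z$ is empty or equal to the connected set $S'_z$, and (1) holds.

Otherwise there is a Mori fiber space $u\colon S'\to V$ over $Z$, and $N'$ is $u$-ample. The fibers of $V\to Z$ are connected. Let $H'\neq0$ be the sum of the $u$-ample components of $N'$. As $\rho(S'/V)=1$, the other components are numerically $u$-trivial, so they are unions of fibers of $u$.

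\medskip
\noindent\textbf{Case 1: $\dim S'-\dim V\geq2$.}
Fix a component $P$ of $H'$. A general fiber of $u$ is irreducible of dimension at least $2$, so the $u$-ample divisor $P$ meets it in a connected set. Since $V$ is normal, Zariski's connectedness theorem shows that all fibers of $P\to V$ are connected. For any fiber $F$ of $u$, each irreducible component of $N'\cap F$ has positive dimension, and hence meets $P$. Thus $N'\to V$ is surjective with connected fibers, and (1) holds.

\medskip
\noindent\textbf{Case 2: $\dim S'-\dim V=1$.}
Let $H$ be the disjoint union of the strict transforms on $S$ of the components of $H'$. A point of $N'\setminus H'$ lies on a fiber of $u$ that is contained in $N'$, and this fiber is connected and meets $H'$. This gives (2a).

The generic fiber $Q$ of $u$ is a regular curve with $H^0(Q,\Oo_Q)=k(V)$ and $\deg K_Q=-\deg\Delta'|_Q<0$. So $Q$ is a conic \cite[Lemma 10.6]{Kol13}, smooth because $p\neq2$, and $\deg\Delta'|_Q=2$. The ring $k(H)$ of rational functions on $H$ is therefore an \'etale $k(V)$-algebra of degree $1$ or $2$. Let $\iota$ be the birational self-map of $H$ that generates its Galois group, so that $k(H)^\iota=k(V)$.

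We claim that $s|_H$ is $\iota$-invariant for every $s\in R(S)_n$. Only the case of degree $2$ needs an argument, and then $\Delta'|_Q=H'|_Q$. Write $s=\theta\otimes u^*\eta$, where $\eta$ is a non-zero rational $nm$-canonical form on $V$ and $\theta\in H^0(Q,nm(K_Q+H'|_Q))$. Over an algebraic closure of $k(V)$, the pair $(Q,H'|_Q)$ becomes $(\Pp^1,0+\infty)$, and $\theta$ becomes $c\,(dt/t)^{\otimes nm}$ for a constant $c$. Since $m$ is even, $\theta$ has residue $c$ at both points. This proves the claim. By Remark \ref{rmk:generators}, $\iota$ is $B$-birational.

Conversely, let $s'\in R(H)_n$ be $\iota$-invariant, and choose $0\neq s\in R(S)_n=H^0(Z,A^n)$. Each component of $H$ dominates $Z$, so $s'/(s|_H)$ is defined, and it lies in $k(H)^\iota=k(V)$. Thus $s'$ comes from a rational section of $A_V^n$, where $A_V$ is the pullback of $A$ to $V$. This rational section becomes regular on the strict transform of $H$ in $W$, which is proper and surjective over the normal variety $V$. So it lies in $H^0(V,A_V^n)=R(S)_n$. We conclude that $R(S)=R(H)^\iota$, which gives (2b).
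\end{proof}

The next lemma restricts a $B$-birational map to smaller strata.

\begin{lem}\label{lem:restrict}
Let $\phi\colon S\dashrightarrow S'$ be a $B$-birational map between strata of dimension at most $2$. There is a finite set $\Psi(\phi)$ of $B$-birational maps between strata with the following property. For every non-zero $x\in C(S)$, some member of $\Psi(\phi)$ carries an interior lift of $x$ to an interior lift of $\phi(x)$.
\end{lem}

\begin{proof}
If $\dim S\leq1$, then $\phi$ is an isomorphism of pairs, and we take its restrictions to the strata of $S$. Let $\dim S=2$, and let $\alpha\colon W\to S$ and $\beta\colon W\to S'$ be a common log resolution. By the strata of $W$ we mean $W$ itself, the components of $\Delta_W^{=1}$, and the nodes of $\Delta_W^{=1}$. Their images in $S$ are strata.

Near a zero-dimensional stratum $q$, the surface $S$ is smooth, $\Delta_S=\{y_1y_2=0\}$, and $\alpha$ is a sequence of point blow-ups. Blowing up a node of the coefficient one part gives a curve of coefficient one, and blowing up any other point gives a curve of coefficient at most zero. So near $\alpha^{-1}(q)$, the divisor $\Delta_W^{=1}$ is a chain joining the two branches of $\Delta_S$. Moreover,
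\[
d\log y_1\wedge d\log y_2=d\log y_1\wedge d\log(y_2/y_1)=d\log(y_1/y_2)\wedge d\log y_2,
\]
so the $m$-th power of this form has residue $1$ at every node of the chain. We deduce the following statements, which also hold for $\beta$ and $S'$.
\begin{enumerate}
\item[(i)] Every stratum of $S$ is the image of a stratum of $W$ of the same dimension.
\item[(ii)] Every component of $\Delta_W^{=1}$ contracted by $\alpha$ contains a node.
\item[(iii)] If $E$ is a stratum of $W$ with $\dim\alpha(E)=\dim E$, then $\alpha|_E$ is birational onto its image. For homogeneous $s\in R(S)$, the residue of $\alpha^*s$ along $E$ is the pullback of $s|_{\alpha(E)}$.
\end{enumerate}

For each stratum $E$ of $W$ such that $T=\alpha(E)$ and $T'=\beta(E)$ have the same dimension as $E$, put $\psi_E:=\beta\circ(\alpha|_E)^{-1}\colon T\dashrightarrow T'$. By (iii),
\[
\psi_E^*(s|_{T'})=(\phi^*s)|_T\qquad\text{for all }s\in R(S').
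\]
So $\psi_E$ is $B$-birational by Remark \ref{rmk:generators}, and it carries lifts of $x$ to lifts of $\phi(x)$. Let $\Psi(\phi)$ be the set of these maps.

Given $x$, put $F:=\alpha^{-1}(F_x)=\beta^{-1}(F_{\phi(x)})$, and let $E$ have least dimension among the strata of $W$ meeting $F$. If $E$ were a curve contracted by $\alpha$ or $\beta$, it would lie in $F$, and (ii) would contradict its choice. So $\psi_E\colon T\dashrightarrow T'$ is defined. By (i), $T$ has least dimension among the strata of $S$ meeting $F_x$, and likewise for $T'$ and $F_{\phi(x)}$. Hence any lift of $x$ to $T$ is interior, and so is its image under $\psi_E$.
\end{proof}

\section{Abundance for semi log canonical threefolds}

In this section we prove Theorems \ref{thm:intro-descent} and \ref{thm:main}. We begin by showing that in characteristic $p$ a finite equivalence relation on a cone has enough invariants.

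\begin{lem}\label{lem:invariants}
Let $R=\bigoplus_{n\geq0}R_n$ be a reduced finitely generated graded $k$-algebra, and put $C=\Spec R$. Let $\Ee\subset C\times C$ be a closed $\gm$-stable subset that is finite over $C$ and defines an equivalence relation on points. Let $x_0\in C$ be a point at which some homogeneous element of positive degree is non-zero. Then there is such an element that is moreover constant on every equivalence class.
\end{lem}

\begin{proof}
We use induction on $\dim C$, and give all closed subsets their reduced structure. Let $M>0$ be a common multiple of the sizes of the classes. Let $\Gamma\subset C\times C^M$ be the set of points $(x;y_1,\dots,y_M)$ such that $y_1,\dots,y_M$ is a list of all elements of the class of $x$, each occurring equally often. This set is $\gm$-stable, and it is constructible by Chevalley's theorem. Its closure $\bar\Gamma$ lies in $\Ee\times_C\dots\times_C\Ee$, so the first projection $\bar\Gamma\to C$ is finite and surjective.

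The closure of $\bar\Gamma\setminus\Gamma$ has dimension less than $\dim C$. Let $C'$ be the union of the classes that meet its image in $C$. Since $\Ee$ is finite over $C$, the set $C'$ is closed and $\gm$-stable, and $\dim C'<\dim C$.

There is a homogeneous $h\in R$ of positive degree such that $h(x_0)\neq0$ and $h$ is constant on every class in $C'$. Indeed, if $x_0\in C'$, apply the induction hypothesis to $C'$ and lift the resulting function to $R$. If $x_0\notin C'$, choose $h$ vanishing on $C'$.

Let $\sigma_1,\dots,\sigma_M$ be the elementary symmetric functions of $h(y_1),\dots,h(y_M)$. They are homogeneous regular functions of positive degree on $\bar\Gamma$. Their values at $(x;y_1,\dots,y_M)\in\bar\Gamma$ depend only on the class of $x$. For $x\notin C'$ this holds because the point lies in $\Gamma$, and for $x\in C'$ it holds because $h(y_i)=h(x)$ for all $i$. Since $h(x_0)\neq0$, some $\sigma_j$ is non-zero over $x_0$.

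The finite morphism $\Spec R[\sigma_j]\to C$ is bijective on points, so it is a universal homeomorphism. Such a morphism factors a power of Frobenius \cite[Proposition 6.6]{Kol97}, so $\sigma_j^{p^e}\in R$ for some $e\geq0$. This is the required element.
\end{proof}

The following proposition combines the results of Sections \ref{sec:finite} and \ref{sec:boundary}.

\begin{prop}\label{prop:bounded}
In Setting \ref{setting}, let $D$ be a disjoint union of two-dimensional strata, let $\tau$ be a $B$-birational self-map of $(D,\Delta_D)$, and let $j\colon C(D)\to C(Y)$ be the natural map. Then the equivalence relation on $C(Y)$ generated by $j(w)\sim j(\tau(w))$, for $w\in C(D)$, has classes of bounded size.
\end{prop}

\begin{proof}
For every stratum $S$ that fails Proposition \ref{prop:link}(1), fix $H_S$ and $\iota_S$ as in part (2) of that proposition. Call the restrictions of $\tau$ and of the maps $\iota_S$ to the components of their domains \emph{basic maps}. These are finitely many $B$-birational maps between strata of dimension at most $2$. Let $\Psi$ be the union of the finite sets $\Psi(\phi)$ of Lemma \ref{lem:restrict} over all basic maps $\phi$. The \emph{orbit} of a point in the cone of a stratum is the set of its images under all composites of members of $\Psi$ and their inverses, including the identity.

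\medskip
\noindent\emph{Step 1. The orbits of interior points have bounded size.}

Let $T$ be a stratum whose cone has an interior point. The composites that start and end at $T$ form a subgroup $G_T\subset\Bir(T,\Delta_T)$. It is a quotient of the fundamental group, based at $T$, of the finite graph whose vertices are the strata and whose edges are the members of $\Psi$. So $G_T$ is finitely generated.

Since $f_T(\lf\Delta_T\rf)\neq Z_T$ and $A_T$ is ample, some non-zero homogeneous element of $R(T)$ of positive degree vanishes on $\lf\Delta_T\rf$. By Theorem \ref{thm:finite}, $G_T$ acts on each $R(T)_n$ through a finite group. As $R(T)$ is finitely generated, $G_T$ acts on $C(T)$ through a finite group, say of order $b_T$. Two composites from $T$ to the same stratum differ by an element of $G_T$. So the orbit of a point of $C(T)$ has at most $b_T$ points in the cone of each stratum. There are finitely many strata, which proves Step 1.

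\medskip
\noindent\emph{Step 2. For every stratum $S$ and every non-zero $x\in C(S)$, all interior lifts of $x$ lie in one orbit.}

Whenever this is known for $x$, we denote that orbit by $\mu(x)$. Where both sides are defined, we have
\begin{equation}\label{eq:mu}
\mu(t)=\mu(x)\ \text{ if $t$ is a lift of $x$},\qquad
\mu(\phi(x))=\mu(x)\ \text{ if $\phi$ is a basic map}.
\end{equation}
The first equality holds because a lift of a lift is a lift, and the second follows from Lemma \ref{lem:restrict}.

We argue by induction on $\dim S$. If $x$ is interior, there is nothing to prove. Otherwise every interior lift of $x$ is a lift of a lift of $x$ to some component of $N:=\lf\Delta_S\rf$. By induction, $\mu$ is defined on all smaller strata. So it is enough to show that $\mu$ is constant on the lifts of $x$ to components of $N$.

These lifts correspond to pairs $(T,P)$, where $T$ is a component of $N$ and $P$ is a connected component of $T\cap F_x$. Suppose that $(T_1,P_1)$ and $(T_2,P_2)$ are distinct pairs and that $y\in P_1\cap P_2$. Then $y$ lies on a stratum $T_0\subset T_1\cap T_2$. The connected component of $T_0\cap F_x$ through $y$ defines a common lift of the two given lifts, so they have the same value of $\mu$ by \eqref{eq:mu}. Hence this value depends only on the connected component of $N\cap F_x$ containing $P$.

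If $N\cap F_x$ is connected, we are done. If not, then by Proposition \ref{prop:link}(2a) each of its connected components is represented by a lift of $x$ to a component of $H_S$. By Proposition \ref{prop:link}(2b), any two such lifts are equal or are exchanged by $\iota_S$. They have the same value of $\mu$ by \eqref{eq:mu}, which proves Step 2.

\medskip
\noindent\emph{Step 3. Conclusion.}

The finitely many vertices of $C(Y)$ are equivalent only to vertices. For $w\in C(D)$ not a vertex, \eqref{eq:mu} gives
\[
\mu(j(w))=\mu(w)=\mu(\tau(w))=\mu(j(\tau(w))).
\]
So $\mu$ is constant on the class of any point $x\in C(Y)$ that is not a vertex. Every point of this class is then the image in $C(Y)$ of a point of the orbit $\mu(x)$, and Step 1 bounds their number.
\end{proof}

We can now descend semi-ampleness from the normalization.

\begin{thm}\label{thm:descent}
Let $p>5$, and let $(X,B)$ be a three-dimensional projective semi log canonical pair over $k$ with normalization $\nu\colon\bar X\to X$. If $\nu^*(K_X+B)$ is semi-ample, then so is $K_X+B$.
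\end{thm}

\begin{proof}
Let $(Y,\Delta)$ be the disjoint union of dlt models of the components of $(\bar X,\bar B)$. Choose an even $m>0$ such that $m(K_X+B)$ is Cartier and its pullback to $Y$ is globally generated. We are then in Setting \ref{setting}. Let $D$ and $\tau$ be as in Lemma \ref{lem:conductor}, and let $\Ee\subset C(Y)\times C(Y)$ be the equivalence relation of Proposition \ref{prop:bounded}. Let $b$ be a bound for the size of its classes.

Let $\Ee_1$ be the union of the diagonal and the image of
\[
(j,j\circ\tau)\colon C(D)\longrightarrow C(Y)\times C(Y).
\]
It is closed, symmetric, $\gm$-stable and finite over $C(Y)$. Any two equivalent points are joined by at most $b$ steps of $\Ee_1$. So $\Ee$ is the image of the $b$-fold fiber product $\Ee_1\times_{C(Y)}\dots\times_{C(Y)}\Ee_1$ that parametrizes chains of length $b$. Hence $\Ee$ is closed, $\gm$-stable and finite over $C(Y)$.

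Let $y\in Y$, and choose a point $x_0\in C(Y)$, not a vertex, with $y\in F_{x_0}$. By Lemma \ref{lem:invariants}, there are $n>0$ and $s\in R(Y)_n$ such that $s(x_0)\neq0$ and $s$ is constant on the classes of $\Ee$. Then $s\circ j=s\circ j\circ\tau$ on the reduced scheme $C(D)$, which means that $\tau^*(s|_D)=s|_D$. By Lemma \ref{lem:conductor}, $s$ comes from a section of $nm(K_X+B)$, and this section does not vanish at the image of $y$. Since $Y\to X$ is surjective and $X$ is quasi-compact, $K_X+B$ is semi-ample.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The pair $(\bar X,\bar B)$ is log canonical, and $K_{\bar X}+\bar B=\nu^*(K_X+B)$ is nef. It is semi-ample by Theorem \ref{thm:lc}, applied to each component. Now apply Theorem \ref{thm:descent}.
\end{proof}

\end{document}
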